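\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Rset{{\mathbb R}}
\def\Zset{{\mathbb Z}}
\def\Qset{{\mathbb Q}}
\def\Ascr{{\cal A}}
\def\Bscr{{\cal B}}
\def\frakS{{\mathfrak S}}
\def\bfx{{\bf x}}
\def\bfu{{\bf u}}
\def\bfz{{\bf z}}
\def\bar{\overline}

\begin{document}

\begin{center}
{\large\bf Quadratic relations on planar flows: a proof by multilinearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy proved that a quadratic relation on planar flows
holds for all networks and all commutative semirings exactly when its two sides
give the same family of planar matchings. We give a short self-contained proof.
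The relation is turned into a multilinear form, and both directions are read off
from the values of this form at unit vectors. No pairs of flows are superposed,
and the rectangular grid supplies all counterexamples.
\end{quote}

\parskip=3pt

\section{Introduction} \label{sec:intr}

This note concerns the quadratic relations shared by all functions that count
weighted flows in planar networks. Danilov, Karzanov and Koshevoy~\cite{DKK}
characterized these relations in terms of matchings. Our purpose is to derive
their theorem from a few elementary properties of determinants.

The model example is the Pl\"ucker relation
$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$ on the
maximal minors of a $2\times4$ matrix. It has no minus sign, so it makes sense
over any semiring, for instance a tropical one. In that setting the part of
minors is played by sums over flows. We use the terminology of~\cite{DKK} and
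write $[n]:=\{1,\ldots,n\}$.

A \emph{planar network} is a finite acyclic digraph $G=(V,E)$ embedded in a
closed disc, with \emph{sources} $s_1,\ldots,s_n$ and \emph{sinks}
$t_1,\ldots,t_{n'}$ placed on the boundary circle in the clockwise order
$s_n,\ldots,s_1,t_1,\ldots,t_{n'}$. The coincidences $s_1=t_1$ and $s_n=t_{n'}$
are allowed. An example is the \emph{grid} $\Gamma$ with vertex set
$[n]\times[n']$, edges $(i,j)\to(i-1,j)$ and $(i,j)\to(i,j+1)$, sources
$s_i=(i,1)$ and sinks $t_j=(1,j)$.

For $I\subseteq[n]$ and $I'\subseteq[n']$, put $S_I:=\{s_i\colon i\in I\}$ and
$T_{I'}:=\{t_j\colon j\in I'\}$. When $|I|=|I'|$, an $(I|I')$-\emph{flow} is a
set of $|I|$ vertex-disjoint directed paths from $S_I$ to $T_{I'}$. Let $w$ be a
weighting of $V$ with values in a commutative semiring $(\frakS,\oplus,\odot)$.
The weight $w(\phi)$ of a flow $\phi$ is the product of the weights of its
vertices, and the \emph{flow-generated function} of $(G,w)$ is
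$$
f(I|I'):=\bigoplus\nolimits_{\phi\ \text{an $(I|I')$-flow}} w(\phi).
$$

\noindent\textbf{Remark 1.} An empty sum is an absorbing zero and an empty
product is a unit. These elements are adjoined to $\frakS$ if it lacks them.
\medskip

Take disjoint sets $X,Y\subseteq[n]$ and disjoint sets $X',Y'\subseteq[n']$, and
let $m:=|Y|$, $m':=|Y'|$. We always require these sets to be \emph{consistent},
which means $2|X|+m=2|X'|+m'$. A pair $(A\subseteq Y,\,A'\subseteq Y')$ is
\emph{proper} if $2(|A|-|A'|)=m-m'$. Write $\bar A:=Y-A$ and $\bar{A'}:=Y'-A'$,
and denote unions by juxtaposition. Two families $\Ascr,\Bscr$ of proper pairs,
with repetitions allowed, define the relation
\begin{multline} \label{eq:sq}
\bigoplus\nolimits_{(A,A')\in\Ascr} f(XA|X'A')\odot f(X\bar A|X'\bar{A'})\\
=\bigoplus\nolimits_{(B,B')\in\Bscr} f(XB|X'B')\odot f(X\bar B|X'\bar{B'}).
\end{multline}
The increasing bijections $Y\to[m]$ and $Y'\to[m']$ carry $\Ascr,\Bscr$ to their
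\emph{patterns} $\Ascr_0,\Bscr_0$.
\medskip

\noindent\textbf{Definition 1.} Patterns $\Ascr_0,\Bscr_0$ induce a \emph{stable
quadratic relation} if~\eqref{eq:sq} is true for every choice of $\frakS$, $G$,
$w$ and of consistent $X,Y,X',Y'$ with $|Y|=m$, $|Y'|=m'$.
\medskip

Each proper pair has a set of \emph{feasible} planar matchings, defined in
Section~\ref{sec:balan}. The theorem to be proved (Theorem~\ref{tm:main}) says
that
\smallskip

\emph{a relation is stable precisely when every matching is feasible equally
often on its two sides.}
\smallskip

\noindent We also obtain the sharper form of necessity given
in~\cite[Theorem~5.1]{DKK}: when the condition fails, there is a counterexample
over $\Zset$ with unit weights, for any prescribed $X,Y,X',Y'$.

In~\cite{DKK}, sufficiency is proved by superposing two flows and exchanging
parts of them. Necessity is proved by building, in five steps, a network adapted
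to a given matching. For minors of matrices, the criterion also follows from the
earlier work of Rhoades and Skandera~\cite{RS}. They expand products of two
minors in Temperley--Lieb immanants, defined through a map from the group algebra
of the symmetric group to the Temperley--Lieb algebra, and they show that these
immanants form a basis. Lam~\cite{Lam} obtains a Grassmannian version from double
dimers on planar bipartite graphs.

The proof below needs neither such an expansion nor a basis theorem. It rests on
the observation that a sum of products of two complementary determinants is
multilinear and vanishes when three of its arguments coincide. The ingredients
are classical. Lemma~\ref{lm:lind} is due to Lindstr\"om~\cite{Li} (see
also~\cite{GV}), and the passage from rings to semirings is the transfer
principle~\cite{AGG}. Lemma~\ref{lm:grid} is a form of the usual parametrization
by a grid~\cite[Sec.~7]{DKK}. Bordering a matrix to make all its minors maximal
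is standard; see, e.g., \cite[Sec.~2.1]{SV}. Removing crossings by a three-term
relation goes back at least to Rumer, Teller and Weyl~\cite{RTW}. Closest in
spirit is the duality between ${\rm SL}_p$- and ${\rm SL}_2$-invariants of $2p$
vectors studied by Fraser, Lam and Le~\cite{FLL} and by Fraser~\cite{Fr}, where
invariants are likewise evaluated at basis vectors; Lemma~\ref{lm:key} is an
elementary form of that duality. What is offered here is the resulting short route
to the theorem, with every step proved. It does not produce the exchange bijection
or the special networks of~\cite{DKK}, which have further uses for
inequalities~\cite{DKK2}.

Section~\ref{sec:flow} passes from flows to minors and then to a multilinear
form. Section~\ref{sec:balan} states the theorem, determines when the form
vanishes, and deduces sufficiency. Section~\ref{sec:ex} gives two small examples,
and Section~\ref{sec:nec} proves necessity.

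\section{Flows and determinants} \label{sec:flow}

For an $n'\times n$ matrix, let $\Delta(I|I')$ be its minor with columns $I$ and
rows $I'$. If $w$ takes values in a commutative ring, the \emph{path matrix} of
$(G,w)$ has the entry $f(i|j)$ in column $i$ and row $j$.

\begin{lemma}[Lindstr\"om] \label{lm:lind}
The minors of the path matrix are $\Delta(I|I')=f(I|I')$.
\end{lemma}

\begin{proof}
The minor is the signed sum of the weights of all systems of paths joining $S_I$
bijectively to $T_{I'}$. Fix an order on $V$. In a system that is not disjoint,
take the first vertex lying on several paths. Among these paths take the two with
the smallest source indices, and swap their parts after that vertex. Since $G$ is
acyclic, this is an involution on such systems. It keeps the weight and reverses
the sign, so only flows remain. Disjoint paths in the disc join $S_I$ to $T_{I'}$
in increasing order, so each flow has sign $+$.
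\end{proof}

Conversely, the grid produces the generic matrix.

\begin{lemma} \label{lm:grid}
The $n'\times n$ matrix $\bfx=(x_{ji})$ of indeterminates is the path matrix of
$\Gamma$ for some weighting with values in the field $\Qset(\bfx)$.
\end{lemma}

\begin{proof}
All paths from $s_i$ to $t_j$ stay in the rectangle $[i]\times[j]$, and exactly
one of them visits the corner $(i,j)$. Hence $f(i|j)=\alpha\,w(i,j)+\beta$, where
$\alpha$ is a monomial and $\beta$ a polynomial in the weights of the other
vertices of the rectangle. In order of increasing $i+j$, set
$w(i,j):=(x_{ji}-\beta)/\alpha$. By induction, the earlier weights are nonzero and
do not involve $x_{ji}$. So $w(i,j)$ is well defined and nonzero, and
$f(i|j)=x_{ji}$.
\end{proof}

Now fix $X,Y,X',Y',\Ascr,\Bscr$. Let $R\in\Zset[\bfx]$ be the left side minus the
right side of~\eqref{eq:sq}, with $f$ replaced by the minors of $\bfx$. We are
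going to bring $R$ to a more symmetric form.

Regard the sources and sinks as $n+n'$ distinct symbols, ordered along the
circle:
$$
t_{n'}<\cdots<t_1<s_1<\cdots<s_n.
$$
Put $U:=S_Y\cup T_{Y'}$ and $p:=(m+m')/2$, so that $|U|=2p$. The rule
\begin{equation} \label{eq:C}
(A,A')\longmapsto C:=S_A\cup T_{\bar{A'}}
\end{equation}
is a bijection from the proper pairs to the $p$-element subsets of $U$. Let
$c(C)$ be the multiplicity of $(A,A')$ in $\Ascr$ minus its multiplicity in
$\Bscr$, and let $\bar C:=U-C$. For a family $\bfz=(z_h)_{h\in U}$ of vectors in
$\Rset^p$, define
\begin{equation} \label{eq:Q}
Q(\bfz):=\sum\nolimits_{C} c(C)\,\det\bfz_C\,\det\bfz_{\bar C}.
\end{equation}
Here $\bfz_C$ is the matrix with the columns $z_h$, $h\in C$, in increasing order
of $h$. Unit vectors are denoted by $e_1,e_2,\ldots$

\begin{lemma} \label{lm:RQ}
$R\equiv0$ if and only if $Q\equiv0$.
\end{lemma}

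\begin{proof}
Let $K:=S_X\cup T_{[n']-X'Y'}$. Consistency gives $|K|=n'-p$. For a family
$\bfu=(u_h)$ of vectors in $\Rset^{n'}$, indexed by all $n+n'$ symbols, put
$$
P(\bfu):=\sum\nolimits_C c(C)\,\det\bfu_{KC}\,\det\bfu_{K\bar C}.
$$
Prescribe linearly independent values for some of the $u_h$. \emph{If $P$
vanishes on all families with these values, then $P\equiv0$.} Indeed,
$P(g\bfu)=(\det g)^2P(\bfu)$ for $g\in{\rm GL}_{n'}(\Rset)$. So $P$ vanishes
whenever the chosen vectors are independent, and then everywhere by continuity.
We apply this twice.

(a) Prescribe $u_{t_j}=(-1)^{j-1}e_j$ for $j\in[n']$, and let $\bfx$ be the real
matrix with the columns $u_{s_1},\ldots,u_{s_n}$. Expanding repeatedly along the
first column shows that the determinant of the vectors indexed by
$S_I\cup T_{[n']-I'}$ is the minor $\Delta(I|I')$ of $\bfx$. Therefore
$$
\det\bfu_{KC}=\Delta(XA|X'A'),\qquad
\det\bfu_{K\bar C}=\Delta(X\bar A|X'\bar{A'}),
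$$
and $P(\bfu)=R(\bfx)$. Thus $P\equiv0$ if and only if $R\equiv0$.

(b) Prescribe instead the values $e_{p+1},\ldots,e_{n'}$, in this order, on $K$.
In both determinants move these columns to the right end. This takes one
transposition for each pair $(h,h')\in K\times U$ with $h<h'$, so the total sign
does not depend on $C$. Hence $P(\bfu)=\pm Q(\bfz)$, where $z_h$ consists of the
first $p$ coordinates of $u_h$. Thus $P\equiv0$ if and only if $Q\equiv0$.
\end{proof}

\section{Balanced families and uncrossing} \label{sec:balan}

Identify $Y\sqcup Y'$ with $U$, and $U$ with $[2p]$ by its order. A
\emph{matching} is a partition of $U$ into two-element sets, called
\emph{couples}. It is \emph{planar} if its chords in the circle do not cross,
i.e., if it has no couples $ik$, $j\ell$ with $i<j<k<\ell$.

Given a proper pair $(A,A')$, color $A\sqcup A'$ white and the rest of
$Y\sqcup Y'$ black. A planar matching $M$ is \emph{feasible} for $(A,A')$ if each
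couple inside $Y$ or inside $Y'$ has two colors, and each couple joining $Y$ to
$Y'$ has one color. In terms of the set $C$ in~\eqref{eq:C}, this says that every
couple has exactly one element in $C$. We then say that $C$ \emph{splits} $M$.
\medskip

\noindent\textbf{Definition 2.} The families $\Ascr,\Bscr$ are \emph{balanced} if
each planar matching $M$ is feasible for as many members of $\Ascr$ as of
$\Bscr$, counted with multiplicity. That is,
$$
b(M):=\sum\nolimits_{C\ \text{splits}\ M}c(C)=0\qquad\text{for all planar }M.
$$
This property depends only on the patterns.

\begin{theorem}[{\cite[Theorem~3.1]{DKK}}] \label{tm:main}
Let $m\equiv m'\pmod 2$, and let $\Ascr_0,\Bscr_0$ be families of proper pairs
for $([m],[m'])$. Then the following two properties are equivalent:

{\rm (i)} $\Ascr_0,\Bscr_0$ induce a stable quadratic relation;

{\rm (ii)} $\Ascr_0,\Bscr_0$ are balanced.
\end{theorem}

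Both implications come from the next lemma.

\begin{lemma} \label{lm:key}
$Q\equiv0$ if and only if $\Ascr,\Bscr$ are balanced.
\end{lemma}

\begin{proof}
By~\eqref{eq:Q}, $Q$ is linear in each of its $2p$ arguments. Moreover,
\begin{equation} \label{eq:three}
Q(\bfz)=0\quad\text{whenever three of the vectors $z_h$ are equal,}
\end{equation}
because in every term two of the three lie in the same determinant.

For any matching $M$, number its couples $1,\ldots,p$ and place $e_r$ at both
elements of the $r$th couple. Denote the resulting value of $Q$ by $Q(M)$. The
numbering is irrelevant, since changing it multiplies all the determinants by the
same sign.
\smallskip

\emph{Step 1. If $Q\not\equiv0$, then $Q(M)\ne0$ for some matching $M$.}
By multilinearity, $Q$ is nonzero on some $2p$-tuple of unit vectors.
By~\eqref{eq:three}, none of $e_1,\ldots,e_p$ occurs in it more than twice. So
each occurs exactly twice, and the tuple comes from a matching.
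\smallskip

\emph{Step 2. This $M$ can be chosen planar.}
Among the matchings with $Q(M)\neq0$, take one that minimizes the product of the
lengths $|j-i|$ of its couples $ij$. Suppose it has couples $ik$ and $j\ell$ with
$i<j<k<\ell$, carrying the unit vectors $e$ and $e'$, respectively. Put
$e'+\tau e$ at all three positions $j,k,\ell$. By~\eqref{eq:three}, the value of
$Q$ is zero for every real $\tau$. The coefficient of $\tau$ gives
$$
Q(M')+Q(M)+Q(M'')=0,
$$
where $M'$ and $M''$ arise from $M$ on replacing $ik,j\ell$ by $ij,k\ell$ and by
$i\ell,jk$, respectively. So $Q(M')\ne0$ or $Q(M'')\ne0$. But both $M'$ and $M''$
have a smaller product of lengths than $M$, because
$$
(k-i)(\ell-j)=(j-i)(\ell-k)+(\ell-i)(k-j).
$$
This is a contradiction.
\smallskip

\emph{Step 3. If $M$ is planar, then $Q(M)=\pm b(M)$.}
If $C$ does not split $M$, one of the two determinants in its term has equal
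columns. If $C$ splits $M$, then each of $C,\bar C$ lists all the couples in some
order, and $\det\bfz_C\det\bfz_{\bar C}$ is the sign of the permutation relating
these two orders. Two couples lying side by side come in the same order in $C$
and in $\bar C$. Two nested couples come in opposite orders: the outer one is
first in the set containing its left end, and second in the other set. As $M$ is
planar, there are no other cases. So the sign is $(-1)^\nu$, where $\nu$ is the
number of nested pairs of couples in $M$. It does not depend on $C$.
\smallskip

By Steps 1 and 2, $Q\equiv0$ if and only if $Q(M)=0$ for all planar $M$. By
Step~3, this is balancedness.
\end{proof}

Implication (ii)$\Rightarrow$(i) now follows.

\begin{prop} \label{pr:suff}
If $\Ascr,\Bscr$ are balanced, then~\eqref{eq:sq} holds for all $\frakS,G,w$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lm:key} and~\ref{lm:RQ}, $R$ is the zero polynomial. Give the
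vertices $v$ of $G$ indeterminate weights $\xi_v$. The two sides of~\eqref{eq:sq}
become polynomials in the $\xi_v$ with nonnegative integer coefficients. By
Lemma~\ref{lm:lind}, their difference is the value of $R$ at the path matrix,
which is zero. So the two sides, expanded by distributivity, consist of the same
monomials with the same multiplicities. They therefore stay equal when the
$\xi_v$ are replaced by elements $w(v)$ of any commutative semiring.
\end{proof}

\section{Two examples} \label{sec:ex}

Let $m=m'=2$. Then $U$ consists of two sinks followed by two sources. The proper
pairs $1|1$, $2|1$, $12|12$ correspond to the sets $C=13$, $14$, $34$,
respectively. There are two planar matchings, $M_1=\{12,34\}$ and
$M_2=\{14,23\}$. They give the tuples $(e_1,e_1,e_2,e_2)$ and
$(e_1,e_2,e_2,e_1)$.
\medskip

\noindent\textbf{1.} Take $\Ascr_0=\{1|1\}$ and $\Bscr_0=\{2|1,\,12|12\}$.
Writing $[ij]$ for $\det(z_i,z_j)$, we have
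$$
Q=[13][24]-[14][23]-[34][12].
$$
Here $Q(M_1)=1-1-0=0$ and $Q(M_2)=-1-0+1=0$. So the relation is stable. It is the
semiring form of Dodgson's condensation formula.
\medskip

\noindent\textbf{2.} Delete $12|12$ from $\Bscr_0$. Now $Q(M_2)=-1$, and the
patterns are not balanced. Accordingly, the $2\times2$ grid with unit weights has
$f(1|1)f(2|2)=2$ and $f(2|1)f(1|2)=1$.

\section{Necessity of the condition} \label{sec:nec}

Consistent sets exist for all $m\equiv m'\pmod2$. Hence implication
(i)$\Rightarrow$(ii) is contained in the following statement.

\begin{theorem} \label{tm:nec}
Let $X,Y,X',Y'$ be any consistent sets, and let $\Ascr,\Bscr$ be families of
proper pairs that are not balanced. Then~\eqref{eq:sq} fails over $\Zset$ for the
grid $\Gamma$ with some weights in $\{1,2,3\}$. It also fails for some planar
network with $n$ sources, $n'$ sinks and all weights equal to~$1$.
\end{theorem}

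\begin{proof}
By Lemmas~\ref{lm:key} and~\ref{lm:RQ}, $R\not\equiv0$. Let $D$ be the difference
of the two sides of~\eqref{eq:sq} for $\Gamma$, as an integer polynomial in the
vertex weights. By Lemma~\ref{lm:lind}, $D$ takes the value $R(\bfx)\ne0$ at the
weighting of Lemma~\ref{lm:grid}, so $D\not\equiv0$. A flow uses each vertex at
most once, so $D$ has degree at most two in each variable. Therefore $D(w)\ne0$
for some $w\colon V\to\{1,2,3\}$.

To get unit weights, replace each vertex $v$ by two vertices $v'$ and $v''$,
slightly south-east and north-west of $v$. Join $v'$ to $v''$ by $w(v)$ parallel
directed paths of length two. The edges that entered $v$, from the right and from
below, now enter $v'$. Those that left $v$ now leave $v''$. With the sources
$s_i'$ and the sinks $t_j''$, this is a planar network. Each of its flows projects
to a flow $\phi$ of $\Gamma$, and each $\phi$ has exactly $w(\phi)$ preimages. So
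its unit weighting generates the same function as $(\Gamma,w)$.
\end{proof}

Together with Proposition~\ref{pr:suff}, this proves Theorem~\ref{tm:main}. By
Lemma~\ref{lm:lind}, the path matrix of the counterexample is an integer matrix
with nonnegative minors. So totally nonnegative integer matrices already detect
every relation that is not stable, as in~\cite[Corollary~5.2]{DKK}.

\end{document}
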